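\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\bar F}
\newcommand{\G}{\mathcal{G}}
\newcommand{\proofstart}{\noindent{\em Proof.}\ }
\newcommand{\proofend}{\hfill$\square$\medskip}
\begin{document}

\title{Synthesis of arbitrary optical beams by soliton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that collisions of identical fundamental solitons in a lossless
saturable medium can create {\em any} beam of finite power, with any accuracy
and over any prescribed propagation distance. The possible products include
{\em vortex solitons} of every charge, {\em soliton clusters} and vector
{\em `soliton molecules'}. The colliding solitons arrive from infinity without
radiation and leave almost unchanged. More generally, such collisions can
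convert any given beam into any other. The construction combines four-wave
mixing in triples of fast solitons with the saturation of the medium by a dense
soliton stream.
\end{abstract}

\section{Introduction}

A light wave has a phase dislocation at a point where its amplitude vanishes
and its phase winds by a multiple of $2\pi$. Beams built around such points,
{\em optical vortices}, are the basic objects of singular
optics~\cite{soskin}.

In a self-focusing medium a singular beam can be trapped by the waveguide that
it induces. The resulting structures include {\em vortex
solitons}~\cite{kruglov,firth}, {\em necklace beams}~\cite{necklace}, rotating
{\em soliton clusters}~\cite{cluster} and {\em azimuthons}~\cite{azimuthon};
see the review~\cite{review}. In a saturable medium they typically decay into
fundamental solitons. This decay has been proposed as a tool for all-optical
switching, or `soliton algebra'~\cite{algebra}.

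The reverse process is harder to arrange. Desyatnikov, Denz and
Kivshar~\cite{ddk} showed numerically that converging rings of six or eight
solitons form singly charged ring beams, which then split into three or four
solitons. These rings are strongly modulated and do not reach a stationary
shape. With two mutually incoherent components, the same authors obtained a
four-lobe cluster that survived for more than 100 diffraction lengths. They
described this as the synthesis of a `molecule' from `atoms of light', and
raised the problem of choosing the input so as to obtain a given number of
solitons at the output.

In this paper we show that, if the number of colliding solitons is not
restricted, there is no restriction on what can be synthesized. For every
solution of the propagation equation we construct a collision of fundamental
solitons that reproduces it as accurately, and for as long, as desired. The
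solitons are not trapped as a whole, as they are in~\cite{ddk}. Each of them
contributes a little light and then leaves, so that they act much like a
catalyst. All results are analytical.

\section{Solitons and their collisions}

We consider a field $E(z,x)\in\mathbb{C}^n$, $x\in\mathbb{R}^2$, with $n\ge1$
mutually incoherent components, governed by
\begin{equation}\label{nls}
i\partial_zE+\Delta E+F(E)=0,\qquad F(E)=f(|E|^2)E .
\end{equation}
The real function $f$ is smooth, with $f(0)=0$ and $f'(0)>0$. We assume that
the response is {\em saturable} in the following sense: the function
$g(E)=E-F(E)$ tends to zero as $|E|\to\infty$, and the real derivatives of $F$
of orders one to three are bounded. Examples are $f(I)=1-\exp(-I)$ and
$f(I)=I/(1+I)$. The law $I/(1+sI)$ with any $s>0$ reduces to the latter by
scaling.

We write $\|\cdot\|$ for the $L^2(\mathbb{R}^2)$ norm, so that $\|E\|^2$ is the
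power, and $C_F$ for the Lipschitz constant of $F$. By Duhamel's formula and
Gronwall's inequality, \eref{nls} has a unique global solution for all data in
$L^2$, and the distance between two solutions grows at most by the factor
$\exp(C_F|z|)$. Since $F(0)=0$, we also have
\begin{equation}\label{bil}
|F(u+v)-F(u)-F(v)|\le C|u||v| .
\end{equation}
Here and below, $C$ and $c$ are positive constants that may change from line
to line.

Fix any $\beta\in(0,1)$. The equation $\Delta Q-\beta Q+f(Q^2)Q=0$ has a
positive, radial, exponentially decaying solution $Q$~\cite{bgk}. It generates
the {\em fundamental solitons}
\begin{equation}\label{sol}
S=p\,Q\bigl(x-a-2\kappa(z-z_0)\bigr)
\exp\bigl[i(\kappa\cdot x-|\kappa|^2z+\beta z+\gamma)\bigr],
\end{equation}
where $p$ is one of the basis vectors $p_1,\dots,p_n$ of $\mathbb{C}^n$. Such a
soliton has the transverse wave vector $\kappa$ and passes through the point
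$a$ at $z=z_0$.

Collisions of solitons are known to produce several particular outcomes.
Fusion and the birth of new solitons have been observed in
experiments~\cite{tikhonenko,krolikowski}. Recent simulations of two-soliton
collisions in a saturable model also show remnants left at the collision point
and splinters emitted sideways~\cite{campbell}. Necklaces were found
numerically to fuse into vortices of controlled charge when gain and loss are
present~\cite{he}. On the rigorous side, solutions of nonintegrable equations
that approach a sum of solitons at infinity were constructed
in~\cite{martel,cote,lecoz}, and fast collisions of a fixed number of solitons
were shown to be nearly elastic~\cite{afs}. Arbitrary states can be approached
when an external source is applied~\cite{sarychev}, and arbitrary patterns of
vortex lines can be created from specially prepared initial
data~\cite{enciso}. We are not aware of an earlier proof that a prescribed
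beam, or even a single vortex soliton, can be produced from fundamental
solitons alone.

\section{Synthesis of vortices and molecules}

Our main result is the following.

\begin{theorem}\label{main}
Let $\phi_0,\phi_1\in L^2(\mathbb{R}^2;\mathbb{C}^n)$ and $\varepsilon,Z>0$, and
let $E_*$ be the solution of \eref{nls} with $E_*(0)=\phi_1$. There are $L$ and
$C$ such that, for every sufficiently large $k$, one can find $N\le Ck$ solitons
\eref{sol}, all with the same profile $Q$, whose sum $W$ has these properties.

{\rm (a)} For $z\le0$ and for $L\le z\le L+Z$, the soliton centres are at least
$k$ away from the origin and at least $k^{1/8}$ away from each other.

{\rm (b)} The solution of \eref{nls} with $E(0)=\phi_0+W(0)$ satisfies
\begin{equation}\label{goal}
\|E(z)-E_*(z-L)-W(z)\|\le\varepsilon,\qquad L\le z\le L+Z .
\end{equation}

{\rm (c)} If $\phi_0=0$, then \eref{goal} also holds for a solution that is a
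pure incoming $N$-soliton, that is, $\|E(z)-W(z)\|\to0$ as $z\to-\infty$.
\end{theorem}

The norm in \eref{goal} is taken over the whole transverse plane. Thus all the
radiation and all the distortions of the outgoing solitons together have power
at most $\varepsilon^2$.

To synthesize a {\em vortex soliton}, take $\phi_0=0$ and let $E_*$ be a
stationary beam $A(r)\exp(im\theta+i\beta_*z)$ of any charge $m$, stable or
not. By (a), $W$ is exponentially small in $k$ on every fixed disc around the
origin. On such a disc the output is therefore the stationary vortex itself, up
to an arbitrarily small error, along the whole distance $Z$. Clusters and
vector molecules are obtained in the same way.

The dislocation is reproduced exactly at any sufficiently fine, fixed
resolution. Let the recorded field be $\chi_\delta*E$, where
$\chi_\delta(x)=\delta^{-2}\chi(x/\delta)$ and $\chi$ is smooth and compactly
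supported with unit integral. Suppose that a component of $E_*$ is continuous,
and that on some circle it is nonzero and has winding number $m$ for
$0\le z\le Z$. For small $\delta$ the same is true of $\chi_\delta*E_*$. Since
$|\chi_\delta*w|\le\delta^{-1}\|\chi\|\,\|w\|$, we can then take $\varepsilon$
small and $k$ large so that $\chi_\delta*E$ has winding number $m$ in every
plane $L\le z\le L+Z$.

To obtain {\em switching}, let $\phi_0$ be a sum of $N_0$ solitons and $\phi_1$
a sum of $N_1$ solitons at rest. If the latter are far enough apart, \eref{bil}
shows that $E_*$ stays close to their sum over the distance $Z$. Hence, with
the help of the fast solitons, every operation $N_0\to N_1$ of the soliton
algebra can be carried out, with prescribed output phases.

The proof rests on the observation that a soliton with $|\kappa|\sim k$ crosses
the axial region within a distance of order $1/k$. A stream of order $k$ such
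solitons therefore has a finite effect, which is described by an averaged
equation (section~\ref{streams}). We show that this equation can be steered
between any two states (section~\ref{writing}), and then that actual solitons
obey it (section~\ref{fast}).

\section{Soliton streams}\label{streams}

We launch the solitons in {\em triples} with wave vectors $\kappa$,
$\kappa^\perp$ and $\kappa+\kappa^\perp$, where $\kappa^\perp$ is $\kappa$
rotated by $\pi/2$. Together with the zero vector they form a rectangle, so
their four-wave mixing resonantly drives a wave at rest. This resonance is well
known for the cubic equation~\cite{ckstt,cds}. The use of fast modes to produce
new effective controls follows the idea of Agrachev and
Sarychev~\cite{agrachev,sarychev}.

A triple is described by its crossing point $a$, a relative phase $\alpha$ and
a polarization $p$. A {\em stream} is a family of positive measures $\mu_z$ on
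the set of $(a,\alpha,p)$; there will be on average $2k\,\mu_z\,dz$ crossings in
the layer $dz$. We require that, for some $\Lambda$, $R$ and $L$, the measure
$\mu_z$ has mass at most $\Lambda$, is supported in $|a|\le R$, and vanishes for
$z\notin[1,L-1]$. It must be continuous in $z$, in total variation, except at
finitely many points.

Put $\be_1=(1,0)$, $\be_2=(0,1)$ and $\be_3=\be_1+\be_2$. For $\kappa=k\be_1$, the
field at $x$ of a triple that crossed a distance $\tau/2k$ earlier is, to
leading order,
\begin{equation}\label{P}
\fl P=p\left(A_1e^{i\theta_1}+A_2e^{i\theta_2}
+A_3e^{i(\theta_1+\theta_2-\alpha)}\right),\qquad A_l=Q(x-a-\tau\be_l).
\end{equation}
Let $X(z,x)$ be the sum of $P$ over the points of a Poisson process with
intensity $d\omega_z=d\tau\,d\mu_z\,d\theta_1d\theta_2/(2\pi)^2$. The sum
converges because $\int|P|\,d\omega_z<\infty$. It has mean zero, and
\begin{equation}\label{char}
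\EE e^{iy\cdot X}=\exp\int(e^{iy\cdot P}-1)\,d\omega_z ,
\end{equation}
where $y\cdot X$ is the real scalar product in $\mathbb{C}^n$. The {\em averaged
equation} is
\begin{equation}\label{av}
i\partial_zU+\Delta U+\bF(z,x,U)=0,\qquad \bF(z,x,u)=\EE F(u+X(z,x)).
\end{equation}
As a function of $u$, $\bF$ has the same derivative bounds as $F$. It equals
$F$ where $\mu_z=0$.

We shall use three elementary facts. First, the vectors $\be_l$ are pairwise
non-parallel, so
\begin{equation}\label{overlap}
\int A_lA_{l'}\,d\tau\le Ce^{-c|x-a|},\qquad l\ne l'.
\end{equation}
Second, let $\langle\cdot\rangle_\alpha$ be the average over $\theta_1,\theta_2$
at fixed $\alpha$, and let $G$ have bounded second derivatives. If $A_1=0$ or
$A_2=0$, then $\alpha$ can be absorbed into $\theta_1$ or $\theta_2$. Bounding
the mixed derivative with respect to $A_1$ and $A_2$ therefore gives, uniformly
in $y$,
\begin{equation}\label{alpha}
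|\langle G(y+P)\rangle_\alpha-\langle G(y+P)\rangle_{\alpha'}|\le CA_1A_2 .
\end{equation}
Third, let $X_t$ be the Poisson sum with intensity $(1-t)\omega^0+t\omega^1$. For
Lipschitz $G$,
\begin{equation}\label{interp}
\fl \EE G(X_1)-\EE G(X_0)=\int_0^1dt\int\EE[G(X_t+P)-G(X_t)]\,
d(\omega^1-\omega^0).
\end{equation}
This is the standard perturbation formula for Poisson processes~\cite{last}.
For finite intensities it follows by differentiating the Poisson series in $t$,
and in our case by cutting off large $|\tau|$.

Shifting $\theta_1$, $\theta_2$ and $\alpha$ by the same angle $\vartheta$
multiplies $P$ by $e^{i\vartheta}$. Hence, if $\alpha$ is uniformly distributed
for each $(a,p)$, the law of $X$ is invariant under phase rotations and
$\bF(z,x,0)=0$. Comparing a general stream with the one in which $\alpha$ has
been made uniform, we find from \eref{overlap}--\eref{interp} that
\begin{equation}\label{Fbound}
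|\bF(z,x,u)|\le C_F|u|+Ce^{-c|x|}.
\end{equation}
In particular, \eref{av} is globally well posed in $L^2$.

\begin{proposition}\label{control}
For all $\phi_0,\phi_1\in L^2$ and $\varepsilon>0$ there is a stream for which
the solution of \eref{av} with $U(0)=\phi_0$ satisfies
$\|U(L)-\phi_1\|\le\varepsilon$.
\end{proposition}

\begin{proposition}\label{limit}
Fix a stream, $Z>0$ and $\phi_0\in L^2$, and let $U$ solve \eref{av} with
$U(0)=\phi_0$. For every large $k$ there is a sum $W$ of at most $Ck$ solitons
with property {\rm (a)} such that
\[
\max_{L\le z\le L+Z}\|E(z)-U(z)-W(z)\|\to0\qquad(k\to\infty).
\]
Here $E$ is the solution of \eref{nls} with $E(0)=\phi_0+W(0)$. If $\phi_0=0$,
it may instead be chosen with $\|E(z)-W(z)\|\to0$ as $z\to-\infty$.
\end{proposition}

For $z\ge L$ both $U(z)$ and $E_*(z-L)$ solve \eref{nls}. Theorem~\ref{main}
therefore follows from proposition~\ref{control}, applied with
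$\varepsilon\exp(-C_FZ)/2$ in place of $\varepsilon$, and
proposition~\ref{limit}.

\section{Bleaching and writing}\label{writing}

We prove proposition~\ref{control} in three stages. A dense stream first
saturates, or `bleaches', the medium, and the input beam diffracts. A dilute
stream then erases the diffracted field and writes a weak converging wave in
its place. A second dense stream lets this wave focus linearly into the target.
The three streams occupy adjacent intervals, and on each of them we measure $z$
from the left end.

Let $\G(z)=\exp[iz(\Delta+1)]$ be the unitary propagator of the fully saturated
medium.

\begin{lemma}\label{bleach}
On an interval of length $T$, let $\mu_z$ have integer mass $\Lambda$, with
$a=0$, $p=p_1$ and $\alpha$ uniform. For fixed $U(0)\in L^2$, we have
$\|U(T)-\G(T)U(0)\|\to0$ as $\Lambda\to\infty$.
\end{lemma}

\proofstart At each $x$, the field $X$ is a sum of $\Lambda$ independent copies
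of a phase-invariant random variable. Its variance is finite, and it is nonzero
because $Q>0$. By the central limit theorem, $|X|\to\infty$ in probability.
Hence $\bF(x,u)-u=-\EE g(u+X)\to0$ for all $x$ and $u$. Moreover
$|\bF(x,u)-u|\le(C_F+1)|u|$. For $v(z)=\G(z)U(0)$, dominated convergence gives
$\int_0^T\|\bF(v)-v\|\,dz\to0$. The Lipschitz constant of $\bF$ does not depend
on $\Lambda$, so Gronwall's inequality completes the proof. \proofend

We next find the source created by one triple. The phase shift used above gives
\[
\langle F(P)\rangle_\alpha=p\,e^{i\alpha}\sigma(A_1,A_2,A_3),
\]
where $\sigma$ is smooth and real. If one of the $A_l$ is zero, the left-hand
side does not depend on $\alpha$, and so $\sigma=0$. Thus $\sigma$ is
$A_1A_2A_3$ times a smooth function. The cubic term of $F$ shows that this
function equals $2f'(0)$ at the origin. Define
\begin{equation}\label{K}
K(x)=\int\sigma\bigl(Q(x-\tau\be_1),Q(x-\tau\be_2),Q(x-\tau\be_3)\bigr)\,d\tau .
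\end{equation}
This kernel is continuous and decays exponentially by \eref{overlap}. It is
positive at $x=(r,-r)$ for large $r$, since there all three amplitudes are
small for all $\tau$. Its Fourier transform $\hat K$ is therefore real analytic
and not identically zero, and vanishes only on a closed set of measure zero.
Consequently, the set $\mathcal{D}$ of fields whose Fourier transforms are
smooth and compactly supported in $\{\hat K\ne0\}$ is dense in $L^2$.

\begin{lemma}\label{write}
Let $\psi_0,\psi_1\in\mathcal{D}$. For all large $T$ there is a stream on an
interval of length $D=\sqrt T$ such that every solution of \eref{av} satisfies
\[
\|U(D)-\G(-T)\psi_1\|\le2\|U(0)-\G(T)\psi_0\|+CT^{-1/2},
\]
with $C$ independent of $T$.
\end{lemma}

\proofstart {\em The desired path.} For a real number $V$ to be fixed below, put
\begin{eqnarray*}
v_0=e^{iT}e^{i(T+z)\Delta}\psi_0,\qquad
v_1=e^{-iT-iVD}e^{i(z-D-T)\Delta}\psi_1,\\
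\tilde U=e^{iVz}\left[(1-z/D)v_0+(z/D)v_1\right].
\end{eqnarray*}
Then $\tilde U(0)=\G(T)\psi_0$, $\tilde U(D)=\G(-T)\psi_1$, and
\begin{equation}\label{path}
\fl i\partial_z\tilde U+\Delta\tilde U+V\tilde U+K*h=0,\qquad
\hat h=-\frac{i}{D}\,e^{iVz}\,\frac{\hat v_1-\hat v_0}{\hat K}.
\end{equation}
Both $\tilde U$ and $Dh$ are combinations, with bounded coefficients, of free
waves with fixed data in $\mathcal{D}$, propagated forwards or backwards over a
distance between $T$ and $2T$. The dispersive estimate and unitarity give
\begin{equation}\label{disp}
\fl \|\tilde U\|_\infty\le\frac CT,\qquad \|\tilde U\|\le C,\qquad
\|h\|_\infty\le\frac{C_0}{DT},\qquad \|h\|\le\frac CD .
\end{equation}
Integration by parts in the Fourier integral gives a constant $B\ge1$ such that
the $L^2$ norms of $\tilde U$ and $h$ over $|x|\ge BT$ are $O(T^{-2})$. None of
these constants depends on $V$ or $T$.

{\em The stream.} Let $R=2BT$ and $\lambda=4BC_0$. Define
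\[
\rho(a)=\frac{\lambda}{D\sqrt{R^2-|a|^2}}\quad\mbox{for }|a|<R,
\]
and $\rho=0$ otherwise. On each polarization $p_q$ we take
\begin{equation}\label{mu}
d\mu_z=\left[\rho(a)+2\,{\rm Re}\left(h_q(z,a)e^{-i\alpha}\right)\right]
da\,\frac{d\alpha}{2\pi},\qquad|a|<R .
\end{equation}
This measure is positive by \eref{disp}. We choose this $\rho$ because its
integral along {\em every} chord of the disc has the same value, $\pi\lambda/D$
(Archimedes' theorem on the projection of a sphere). As a result, the
cross-phase modulation due to the stream will be uniform. The chord integrals,
and the bound $\rho\le\lambda D^{-1}[R(R-|a|)]^{-1/2}$, imply that for all $x$
\begin{equation}\label{dens}
\fl \int|P|\,d\omega_z\le\frac CD,\qquad
\int e^{-c|x-a|}\rho(a)\,da\le\frac{C}{D\sqrt R}\le\frac CT .
\end{equation}
Let $\omega^0$, $X^0$ and $\bF^0$ correspond to \eref{mu} with $h$ replaced by
zero, and put $\bF^1=\bF-\bF^0$. The first bound in \eref{dens} also holds for
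$\omega^0$, so $\EE|X_t|\le C/D$ in the two applications of \eref{interp} below.

{\em The source.} By \eref{interp},
\[
\fl \bF^1(u)=\sum_q\int_0^1dt\int d\tau\int_{|a|<R}da\int\frac{d\alpha}{2\pi}\;
2\,{\rm Re}\left(h_qe^{-i\alpha}\right)\EE\langle F(u+X_t+P)\rangle_\alpha .
\]
If $u+X_t$ is replaced by zero, this equals $K*h_R$, where $h_R$ is the
restriction of $h$ to $|a|<R$. The weight ${\rm Re}(h_qe^{-i\alpha})$ has zero
mean. Applying \eref{alpha} to the derivative of $F$, we see that the integral
over $\alpha$ is a Lipschitz function of $u+X_t$, with constant $C|h_q|A_1A_2$.
With \eref{overlap} and \eref{dens}, this gives
\begin{eqnarray}
|\bF^1(u)-K*h_R|\le C\left(|u|+D^{-1}\right)\,e^{-c|\cdot|}*|h|,\label{F1a}\\
|\bF^1(u)-\bF^1(v)|\le C\|h\|_\infty|u-v| .\label{F1b}
\end{eqnarray}

{\em The cross-phase modulation.} Since $X^0$ is phase invariant, $\bF^0$ is odd
in $u$. Also, the part of its derivative at $u=0$ that acts on the complex
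conjugate of $u$ averages to zero. Hence
\[
\fl \bF^0(u)=\EE H(X^0)\,u+O(|u|^3),\qquad
H(y)=f(|y|^2)\,{\rm Id}+f'(|y|^2)\,yy^\dagger .
\]
The matrix $H$ is the complex-linear part of the derivative of $F$. It has
bounded first and second derivatives and $H(0)=0$, so it satisfies \eref{bil}.
Using \eref{interp} between the intensities $0$ and $\omega^0$, we get
\[
\EE H(X^0)=\int H(P)\,d\omega^0+O(D^{-2}).
\]
By \eref{bil}, \eref{overlap} and \eref{dens}, replacing $H(P)$ by
$\sum_lH(A_lp)$ changes the integral by $O(1/T)$. Furthermore,
$\sum_qH(Ap_q)=\eta(A)\,{\rm Id}$ with $\eta(A)=nf(A^2)+A^2f'(A^2)$. Therefore
\[
\fl \EE H(X^0)=\sum_{l=1}^3\int\eta(Q(x'))
\left[\int\rho(x-x'-\tau\be_l)\,d\tau\right]dx'\;{\rm Id}+O(1/T).
\]
For $|x|\le BT$ and $|x'|<BT$ the bracket equals $\pi\lambda/(D|\be_l|)$, and the
remaining $x'$ contribute an exponentially small amount. We now fix
\[
V=\frac{\pi\lambda}{D}\left(2+2^{-1/2}\right)\int\eta(Q(x'))\,dx'
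\]
and obtain
\begin{equation}\label{F0}
|\bF^0(u)-Vu|\le C\left(T^{-1}|u|+|u|^3\right),\qquad|x|\le BT .
\end{equation}
For all other $x$, the left-hand side is at most $C|u|$.

{\em The error.} By \eref{path}, \eref{disp}, \eref{F1a}, \eref{F0} and the
bounds for $|x|\ge BT$,
\[
\|i\partial_z\tilde U+\Delta\tilde U+\bF(\tilde U)\|\le C/T .
\]
Let $w=U-\tilde U$. Inequality \eref{bil} holds for $\bF^0$, so
\[
\bF^0(\tilde U+w)-\bF^0(\tilde U)=\bF^0(w)+O(|\tilde U||w|).
\]
The term $\bF^0(w)$ does not change the power of $w$. Indeed, let $\mathcal{F}$
be a primitive of $f$. Then $\EE\mathcal{F}(|e^{i\vartheta}w+X^0|^2)$ does not
depend on $\vartheta$, and differentiation gives
${\rm Im}\,[w^\dagger\bF^0(w)]=0$. Together with \eref{disp} and \eref{F1b}, the
power balance for $w$ now yields
\[
\frac{d}{dz}\|w\|\le\frac CT\,(\|w\|+1).
\]
Integration over the length $D=\sqrt T$ proves the lemma. \proofend

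\noindent{\em Proof of proposition~\ref{control}.} The flow of \eref{nls} is
invertible and Lipschitz, so the empty intervals $[0,1]$ and $[L-1,L]$ can be
absorbed by redefining $\phi_0$, $\phi_1$ and $\varepsilon$. Let
$\delta=\varepsilon/7$. Choose $\psi_0,\psi_1\in\mathcal{D}$ within $\delta$ of
$\phi_0,\phi_1$, and then $T$ so large that the last term in lemma~\ref{write}
is below $\delta$. By lemma~\ref{bleach}, a sufficiently dense stream of length
$T$ brings $\phi_0$ within $2\delta$ of $\G(T)\psi_0$. The stream of
lemma~\ref{write} brings the result within $5\delta$ of $\G(-T)\psi_1$. A second
application of lemma~\ref{bleach} brings it within $6\delta$ of $\psi_1$,
because $\G$ is unitary. It is then within $7\delta$ of $\phi_1$. \proofend

\section{Collisions of fast solitons}\label{fast}

It remains to prove proposition~\ref{limit}. We choose the wave vectors so that
the solitons can meet only near the axis, and we draw the other parameters at
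random. Replacing an average by a random sample in this way is a version of
Maurey's empirical method~\cite{pisier}. In this section the constants may
depend on the stream and on $Z$, but not on $k$.

\subsection{The soliton array}

Put $\ell=k^{1/8}$ and $\nu=\lceil2\Lambda\ell\rceil$. Cover $[0,L]$ by the
layers $I_b=[b\ell/k,(b+1)\ell/k)$ with $0\le b\le Lk/\ell$. We use labels
$j=(b,r)$ with $1\le r\le\nu$; there are at most $Ck$ of them. Define
$\kappa_j$ by
\begin{equation}\label{kappa}
|\kappa_j|=k+b\sqrt\ell,\qquad \arg\kappa_j=(r+\nu\bar b)/\ell^2,
\end{equation}
where $\bar b\in\{0,1\}$ is the parity of $b$. Then $\kappa_j/k\to\be_1$
uniformly in $j$.

Independently for each label, draw $(z_j,a_j,\alpha_j,p)$ from the measure
$(2k/\nu)\,dz\,\mu_z$ restricted to $z\in I_b$. This measure has mass at most
one, and with the remaining probability the label is left empty. A non-empty
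label carries three solitons \eref{sol} with polarization $p$ and wave vectors
$\kappa_j$, $\kappa_j^\perp$, $\kappa_j+\kappa_j^\perp$, all passing through
$a_j$ at $z=z_j$. Their phases $\gamma_1$ and $\gamma_2$ are independent and
uniform, and $\gamma_3=\gamma_1+\gamma_2+\beta z_j-\alpha_j$. Since
$\kappa_j\cdot\kappa_j^\perp=0$, their full phases in \eref{sol} satisfy
\begin{equation}\label{res}
\theta_3=\theta_1+\theta_2-\alpha_j-\beta(z-z_j).
\end{equation}
We denote the solitons by $S_s$, their centres by $x_s(z)$, the sum of triple
$j$ by $P_j$, and the total field by $W$. We write $z_-=\max(-z,0)$.

Consider two different solitons. If their tracks in the transverse plane are
not parallel, the angle between them is at least $\ell^{-2}$. Both tracks pass
within $R$ of the origin, so every point $x$ satisfies
\begin{equation}\label{tracks}
{\rm dist}(x,{\rm track}_s)+{\rm dist}(x,{\rm track}_{s'})
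\ge c|x|\ell^{-2}-2R .
\end{equation}
If the tracks are parallel, the solitons occupy the same place $l$ in two
triples $j=(b,r)$ and $j'=(b',r)$, where we may assume $b'\ge b+2$. Then
$z_{j'}-z_j\ge(b'-b)\ell/2k$. Up to an error of at most $2R$, the separation
along the tracks is
\[
2|\be_l|\left[|\kappa_j|(z_{j'}-z_j)+(b'-b)\sqrt\ell\,(z_{j'}-z)\right].
\]
For large $k$ and all $z\le L+Z$ it follows that
\begin{equation}\label{sep}
|x_s(z)-x_{s'}(z)|\ge\ell+\sqrt\ell\,z_- .
\end{equation}

For $z\notin(0,L)$ we have $|z-z_j|\ge1+z_-$, and hence
$|x_s(z)|\ge k(1+z_-)$. For such $z$, inequality \eref{tracks} with $x=x_s(z)$
shows that \eref{sep} holds for non-parallel tracks as well. This proves (a)
for every realization.

By \eref{bil}, the interaction term $J=F(W)-\sum_sF(S_s)$ is bounded by
$C\sum_{s\ne s'}|S_s||S_{s'}|$. Let $\Omega$ be the disc $|x|<\ell^3$. We use
\eref{tracks}, \eref{sep} and the exponential decay of $Q$, and absorb powers
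of $k$ into the exponentials, to obtain
\begin{eqnarray}
\|J(z)\|_{L^2(\mathbb{R}^2\setminus\Omega)}\le Ce^{-c\ell},
\qquad 0\le z\le L+Z,\label{Jout}\\
\|J(z)\|\le Ce^{-c\ell-c\sqrt\ell\,|z|},\qquad z\le0 .\label{Jpast}
\end{eqnarray}

\subsection{The incoming solution}

For $\phi_0=0$ we construct the pure incoming solution as
in~\cite{cote,lecoz}, by letting the initial plane recede to infinity. For
$t=1,2,\dots$ let $E_t$ solve \eref{nls} with $E_t(-t)=W(-t)$. When $k$ is so
large that $c\sqrt\ell>C_F+1$, Gronwall's inequality and \eref{Jpast} give, for
$-t\le z\le0$,
\[
\fl \|E_t(z)-W(z)\|\le\int_{-t}^ze^{C_F(z-\zeta)}\|J(\zeta)\|\,d\zeta
\le Ce^{-c\ell-c\sqrt\ell\,|z|}.
\]
Hence
\[
\|E_{t+1}(0)-E_t(0)\|\le e^{C_Ft}\|E_{t+1}(-t)-W(-t)\|\le Ce^{-t}.
\]
The solutions $E_t$ therefore converge to a solution $E$ that obeys the same
bound on $\|E-W\|$ for all $z\le0$. For both choices of $E$ in
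proposition~\ref{limit}, the error $w=E-U-W$ thus satisfies
$\|w(0)\|\le Ce^{-c\ell}$.

\subsection{The mean field and its fluctuations}

The error obeys
\begin{eqnarray}
i\partial_zw+\Delta w=-[F(U+W+w)-F(U+W)]-\Phi,\label{w}\\
\Phi=F(U+W)-\sum_sF(S_s)-\bF(z,x,U).\nonumber
\end{eqnarray}
By \eref{Fbound}, $|\Phi|\le2C_F|U|+|J|+Ce^{-c|x|}$. The function $U$ is fixed
and the disc $\Omega$ grows with $k$. Together with \eref{Jout}, this shows
that the part of $\Phi$ outside $\Omega$ tends to zero in $L^1(0,L+Z;L^2)$. For
$z\ge L$ we have $\bF=F$ and $|\Phi|\le2C_F\sum_s|S_s|$, which is exponentially
small in $\Omega$. Both estimates are uniform over the realizations. It remains
to estimate
\[
M(z)=\int_0^ze^{-i\zeta\Delta}\,[1_\Omega\Phi(\zeta)]\,d\zeta,
\qquad0\le z\le L .
\]

{\em Fluctuations.} Let $M^{(j)}$ be the value of $M$ when triple $j$ is
removed. The removal changes $\Phi$ by at most $2C_F\sum_{s\in j}|S_s|$. Each
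soliton crosses $\Omega$ within a distance of order $\ell^3/k$, so
$\|M-M^{(j)}\|\le C\ell^3/k$. We use the Efron--Stein
inequality~\cite[theorem 3.1]{blm}: if $Y$ is a function of independent
variables and $Y^{(j)}$ does not depend on the $j$th of them, then
${\rm Var}\,Y\le\sum_j\EE(Y-Y^{(j)})^2$. Applying it to the coordinates of $M$ in
an orthonormal basis gives
\begin{equation}\label{var}
\EE\|M(z)-\EE M(z)\|^2\le Ck\,(\ell^3/k)^2=Ck^{-1/4}.
\end{equation}

{\em The mean.} The phase of each individual soliton is uniform, so
$\EE F(S_s)=0$ and $\EE\Phi=\EE F(U+W)-\bF(z,x,U)$. Fix $x$ and a point $z$ at
which the stream is continuous. By independence,
\[
\EE e^{iy\cdot W}=\prod_j(1-\epsilon_j),\qquad
\epsilon_j=\EE(1-e^{iy\cdot P_j}).
\]
Substitute $\tau=2k(z-z_j)$. By \eref{res}, $P_j$ has the form \eref{P}, with the
vectors $\be_l$ replaced by the three wave vectors divided by $k$, and with
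$\alpha$ replaced by $\alpha_j+\beta\tau/2k$. These modifications vanish as
$k\to\infty$, and $|P_j|\le C(x)e^{-c|\tau|}$. For fixed $r$, the laws of the
labels $(b,r)$ add up to $\nu^{-1}d\tau\,\mu_{z-\tau/2k}$. Hence
$|\epsilon_j|\le C(x,y)/\nu$ and $\sum_j|\epsilon_j|\le C(x,y)$, and dominated
convergence gives
\[
\sum_j\epsilon_j\to\int(1-e^{iy\cdot P})\,d\omega_z .
\]
By \eref{char}, $W(z,x)$ converges in law to $X(z,x)$. Both have mean zero, and
$F(u)=u-g(u)$ with $g$ bounded and continuous. Therefore $\EE\Phi(z,x)\to0$.

To dominate this convergence, replace the phases $\alpha_j$ one at a time by
independent uniform phases. By \eref{alpha}, each replacement changes
$\EE F(W)$ by at most $C\,\EE|S_{j,1}||S_{j,2}|$, where $S_{j,1}$ and $S_{j,2}$
are the first two solitons of triple $j$. As in \eref{overlap}, the sum of
these changes is at most $Ce^{-c|x|}$. After all the replacements, $W$ is phase
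invariant and $\EE F(W)=0$. Thus $|\EE\Phi|\le2C_F|U|+Ce^{-c|x|}$, and
$\int_0^L\|\EE\Phi\|\,dz\to0$.

Combining this with \eref{var}, we find that $\sup_{0\le z\le L}\EE\|M(z)\|\to0$.
For each large $k$ we can therefore choose a realization such that
\begin{equation}\label{choice}
\|M(L)\|+\int_0^L\|M(z)\|\,dz\to0\qquad(k\to\infty).
\end{equation}
Duhamel's formula for \eref{w} gives, uniformly for $0\le z\le L+Z$,
\[
\|w(z)\|\le o(1)+\|M(\min(z,L))\|+C_F\int_0^z\|w(\zeta)\|\,d\zeta .
\]
By Gronwall's inequality and \eref{choice}, $\|w(z)\|\to0$ uniformly for
$L\le z\le L+Z$. This proves proposition~\ref{limit}, and with it
theorem~\ref{main}. \proofend

\section{Conclusions}

We have shown that collisions of identical fundamental solitons in a saturable
medium can create every beam of finite power, scalar or vector, and can convert
any such beam into any other. In particular, vortex solitons of every charge
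and arbitrary soliton clusters can be synthesized so accurately that they
persist over any prescribed distance, even when they are unstable. The number
of slow solitons can likewise be switched between any two values. No gain, loss
or external potential is needed.

The result is an existence theorem for the paraxial model. It uses very many
fast solitons, which survive the collision, and we have not optimized their
number. When overlaps are negligible, conservation of power and \eref{goal}
give
\[
(N\|Q\|^2+\|\phi_1\|^2)^{1/2}\le(N\|Q\|^2+\|\phi_0\|^2)^{1/2}+\varepsilon ,
\]
so any scheme that increases the power of the beam and returns the solitons
intact needs $N$ at least of order $\varepsilon^{-2}$. The theorem does not
describe the strongly inelastic few-soliton collisions of~\cite{ddk}, and it
makes no claim beyond the distance $Z$. Whether a stable product can be kept
for an infinite distance is a natural next question.

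\end{document}
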